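\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\dd{{\rm d}}
\def\ed{\dot\epsilon}
\def\Hs{H_{\rm stop}}
\def\Ht{H_{\rm start}}
\def\Fr{{\rm Fr}}

\begin{document}

\title{Why Thin Layers Stop:\\ Transport of Stirring in Dense Granular Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shear transformation zone theory of dense granular flow is given in which the flow itself sets the range of the nonlocal coupling. The stirring that renews grain arrangements is assumed to spread at the inertial frequency and to be forgotten at the renewal rate. A rough base absorbs stirring without producing any. In a shear cell, the equations give Bagnold's scaling and a friction law that rises linearly from a Coulomb angle $\Phi$. On a plane inclined at $\theta$, they are solved by quadrature. The stopping and starting heights both diverge as $1/(\tan\theta-\tan\Phi)$, whereas the fixed-range theory and nonlocal granular fluidity give an inverse square root. As $\theta\to\Phi$, the Froude number becomes a function of $H/\Hs$ alone, which is affine for thick layers. Above a critical absorption by the base, arrest is discontinuous and hysteretic, although the friction law is monotonic.
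\end{abstract}
\maketitle

A layer of grains on a rough slope is a severe test for any theory of dense flow. The ratio of shear stress to pressure equals $\tan\theta$ at every depth, so a local friction law predicts a single angle of repose $\Phi$. Experiments find three regularities instead~\cite{pouliquen,forterre,midi,borzsonyi,daerr}. A flowing layer of grains of diameter $d$ stops below a thickness which, near $\Phi$, behaves as
\begin{equation}
\Hs\propto d/\delta,\qquad \delta=\tan\theta-\tan\Phi .
\label{obs1}
\end{equation}
The Froude number of a layer of thickness $H$ is, to a good approximation, a function of $H/\Hs$, with
\begin{equation}
\Fr\simeq\beta\,H/\Hs-\Gamma
\label{obs2}
\end{equation}
away from arrest. And a layer at rest starts only beyond a larger thickness $\Ht$, whose curve has the same shape. Meanwhile, the inertial number $I$ of a uniform flow grows linearly with $\delta$~\cite{dacruz}.

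These facts have been explained piecemeal. Lema\^{\i}tre~\cite{lemaitre} obtained a stopping height numerically from shear transformation zone (STZ) theory~\cite{falk}, by spreading the effect of each rearrangement over a fixed range. Order-parameter~\cite{aranson} and self-activated~\cite{selfact} models also produce one. For nonlocal granular fluidity~\cite{koval}, Kamrin and Henann~\cite{kamrin} derived $\Hs\propto\delta^{-1/2}$. Their Froude number vanishes at arrest, and it collapses against this $\Hs$ only if the linear friction law is replaced by $I\propto\delta^{1/2}$. Mowlavi and Kamrin~\cite{mowlavi} obtained hysteresis by adding velocity weakening to the local law. Scaling and counting arguments support (\ref{obs1}) or (\ref{obs2})~\cite{ertas,wyart,perrin}, but do not supply a nonlocal constitutive equation. I know of no closed set of such equations from which all three regularities have been derived together with a linear friction law.

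This work gives one. I keep the STZ kinetics of Ref.~\cite{lemaitre}, and let the range of the coupling follow from two rates which that theory already contains. I first set up the equations and treat a shear cell. I then turn to the incline, where I show what a fixed range can and cannot give, and solve the new equations for the two heights and the flow rule.

In STZ theory, shear is carried by local rearrangements of two opposite orientations. The imbalance between their populations, the texture $\Delta$, is built by shear and erased by the stirring $\omega$ that the flow produces. Once the total density of zones has saturated, the equations of Ref.~\cite{lemaitre} are
\begin{equation}
\begin{split}
\ed&=E_0F\,(\sinh\mu\zeta-\Delta\cosh\mu\zeta),\\
\epsilon_0\dot\Delta&=\ed-\gamma\omega\Delta .
\end{split}
\label{stz}
\end{equation}
Here $\ed$ is the strain rate, $\zeta=\sigma/P$ is the ratio of shear stress to pressure, and $E_0,\epsilon_0,\gamma,\mu$ are positive constants. The frequency $F$ is that at which microscopic processes are updated. In a uniform flow, $\omega=\zeta\ed$. Reference~\cite{lemaitre} takes $F=\sqrt T$, with a granular temperature that obeys $\alpha T^{3/2}=\sigma\ed$ in steady flow. I use instead the inertial frequency $F=\sqrt{P/\rho}/d$~\cite{midi}, where $\rho$ is the density. It has the same behavior under a rescaling of forces and time.

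It is convenient to count shear and stirring per update,
\[
p=\ed/F,\qquad q=\omega/(\zeta F),
\]
so that $q=p$ in a uniform flow. By (\ref{stz}), arrangements are renewed at the rate $\gamma\omega/\epsilon_0=rFq$, with $r=\gamma\zeta/\epsilon_0$. My first assumption is that $q$ is shared between neighbors at each update, and that its value is remembered until the arrangement is renewed. For a flow that varies along $y$,
\begin{equation}
\partial_tq=a^2F\,\partial_y^2q+rFq\,(p-q),
\label{transport}
\end{equation}
where $a$ is of order $d$. In a steady state this reads $q-\ell^2\partial_y^2q=p$, with $\ell^2=a^2/(rq)$. If $\ell$ were constant, the Green function would be the kernel $e^{-|y-y'|/\ell}/2\ell$ of Ref.~\cite{lemaitre}. Instead $\ell\propto d/\sqrt I$. This is the law measured for the size of jammed clusters by Kharel and Rognon, who related that size to the length of a fluidity-type model~\cite{kharel}.

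My second assumption concerns the base. Its glued and trapped grains take part in the exchange, but cannot shear. I treat them as a layer of small thickness $w>0$, in which $p=0$ and below which nothing is transmitted. Integrating the steady form of (\ref{transport}) across this layer, with $q$ uniform in it, suggests the conditions
\begin{equation}
a^2\partial_yq=rw\,q^2\ \ (y=0),\qquad \partial_yq=0\ \ (y=H).
\label{bc}
\end{equation}
Equations (\ref{transport}) and (\ref{bc}) are postulates. What follows is deduced from them.

Define
\[
\kappa=\gamma\zeta\tanh\mu\zeta-1,\qquad B=\frac{E_0\cosh\mu\zeta}{\gamma\zeta},\qquad R=rB .
\]
At constant stress, elimination of $\Delta$ from (\ref{stz}) gives
\begin{equation}
\partial_tp=rF\,\{[B(1+\kappa)-p]\,q-Bp\}.
\label{peq}
\end{equation}

Consider a shear cell, far from its walls. The uniform steady states are rest, $p=q=0$, and the flow $p=q=B\kappa$. The flow exists for $\kappa>0$, that is for $\zeta>\tan\Phi$, where $\Phi$ is the Coulomb angle of Ref.~\cite{lemaitre}. Its inertial number $I=2p=2B\kappa$ increases with $\zeta$. It starts linearly, since $\kappa$ has a simple zero: $\kappa\propto\delta$ near $\Phi$. At fixed $\zeta$ one has $\sigma\propto\ed^2$, which is Bagnold's scaling.

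Consider now an incline with $\theta>\Phi$, and flows that depend only on the height $y$. Force balance gives $\zeta=\tan\theta$ and $P=\rho g(H-y)\cos\theta$. The velocity vanishes at $y=0$ and has gradient $2\ed$.

I begin with the fixed-range equations of Ref.~\cite{lemaitre}, whose threshold for steady flow can be found exactly. Let ${\cal K}$ be the operator with kernel $e^{-|y-y'|/\ell}/2\ell$ on $0<y<H$, and let $W={\cal K}\ed$. With $F=(\sigma\ed/\alpha)^{1/3}$ and $\Delta=\ed/(\gamma\zeta W)$, Eq.~(\ref{stz}) becomes, wherever $\ed>0$,
\begin{equation}
\ed+W\ed^{2/3}/C=(1+\kappa)W,\qquad C=B(\sigma/\alpha)^{1/3}.
\label{fixed}
\end{equation}
The positive eigenfunction of ${\cal K}$ is $\chi=\cos k(y-H/2)$, where $k\ell\tan(kH/2)=1$. Its eigenvalue is $\lambda=1/(1+k^2\ell^2)$. Integration of (\ref{fixed}) against $\chi$ gives
\begin{equation}
\int\chi W\ed^{2/3}C^{-1}\dd y\le[(1+\kappa)\lambda-1]\int\chi\ed\,\dd y ,
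\label{ineq}
\end{equation}
where the inequality allows for jammed regions. A flow thus requires $(1+\kappa)\lambda>1$.

Conversely, (\ref{fixed}) defines a bounded increasing map $\ed=S[W]$. For $y<H$, the ratio $S[s\chi]/s$ increases to $(1+\kappa)\chi$ as $s\downarrow0$. If $(1+\kappa)\lambda>1$, then ${\cal K}S[s\chi]\ge s\chi$ for small $s$, and the iterates of ${\cal K}S$ increase from $s\chi$ to a flowing solution. The threshold is therefore $k\ell=\sqrt\kappa$, or
\begin{equation}
H=\frac{2\ell}{\sqrt\kappa}\arctan\frac1{\sqrt\kappa}\ \propto\ \delta^{-1/2}\quad(\delta\to0).
\label{old}
\end{equation}
Since $W$ is bounded below by a multiple of $\int\ed\,\dd y$, (\ref{ineq}) also shows that the flow vanishes continuously there. The fixed-range theory thus has the same exponent and the same continuous arrest as the fluidity model.

I return to (\ref{transport})--(\ref{peq}). Put $p=B\kappa v$ and $q=B\kappa u$, and introduce
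\begin{equation}
L=\frac{a}{\kappa\sqrt R},\qquad b=\frac{w\sqrt R}{a}.
\label{scales}
\end{equation}
The scaled depth $x=(H-y)/L$ runs from $0$ to $X=H/L$. With primes for $\partial_x$, the equations become
\begin{equation}
\begin{split}
\partial_tv&=RF\,[(1+\kappa-\kappa v)u-v],\\
\partial_tu&=\kappa RF\,[\kappa u''+u(v-u)],
\end{split}
\label{dyn}
\end{equation}
with $u'(0)=0$ and $u'(X)=-b\,u(X)^2$. In a steady state, $v=V(u)=(1+\kappa)u/(1+\kappa u)$, and
\begin{equation}
u''+u^2f(u)=0,\qquad f(u)=\frac{1-u}{1+\kappa u}=1-V(u).
\label{ode}
\end{equation}

Let $u_m$ be the solution with surface value $u(0)=m$ and $u'(0)=0$. The choice $m=0$ gives rest. If $m\ge1$, then $u'\ge0$ and the basal condition fails. If $0<m<1$, the solution is concave and decreases to zero at a finite depth, with nonzero slope. The quantity $\psi=-u'/u^2$ obeys
\[
\psi'=D,\qquad D=f(u)+2\psi^2u>0 ,
\]
so it increases from $0$ to $\infty$. The basal condition $\psi=b$ is met at exactly one depth,
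\begin{equation}
h(m)=\int_0^b\frac{\dd\psi}{f(u)+2\psi^2u}.
\label{h}
\end{equation}
In the integrand, $u(\psi)$ is given by the first integral of (\ref{ode}),
\begin{equation}
G(u)+\tfrac12\psi^2u^4=G(m),\quad G(u)=\int_0^us^2f(s)\,\dd s .
\label{first}
\end{equation}
The steady flows of a layer are therefore in one-to-one correspondence with the roots of $h(m)=X$ in $(0,1)$. This is the time-map method~\cite{smoller}, here with a nonlinear boundary condition.

The two ends of the curve $h(m)$ are simple. For small $m$, (\ref{first}) gives $u=m+O(m^2)$, so that
\begin{equation}
h(m)=b+b\left(1+\kappa-\tfrac23b^2\right)m+O(m^2).
\label{small}
\end{equation}
At the other end, $(1-u)''\le1-u$ implies $1-u\le(1-m)\cosh x$ and $|u'|\le(1-m)\sinh x$. Hence $h\to\infty$ as $m\to1$, uniformly for $\kappa\ge0$ and $b$ bounded away from zero. It follows that $h$ has a minimum $h_*>0$ on $[0,1)$, and I set
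\begin{equation}
\Hs=\frac{a\,h_*}{\kappa\sqrt R},\qquad \Ht=Lb=\frac w\kappa .
\label{heights}
\end{equation}
Steady flows exist for every $H>\Hs$ and for no $H<\Hs$. Since $D\le1+2\psi^2$ and $h_*\le h(0)=b$, at every angle
\begin{equation}
\frac{a\arctan(\sqrt2\,b)}{\sqrt{2R}}\ \le\ \kappa\Hs\ \le\ w .
\label{bounds}
\end{equation}
Both $R$ and $b$ have positive finite limits at $\Phi$. {\it Both heights thus diverge as $1/\delta$}, in agreement with (\ref{obs1}). One factor $\delta^{-1/2}$ is that of (\ref{old}), and the other is the growth of $\ell$ itself. The formula for $\Ht$ balances a gain $\kappa H$ in the bulk against a loss $w$ at the base, in the spirit of Wyart's counting argument~\cite{wyart}.

The names in (\ref{heights}) must be justified by the dynamics. I work at imposed stress. I take $F(y)$ smooth and positive, as it is when any small pressure is added at the surface; the steady profiles $u$ and $v$ do not depend on $F$. The box $0\le u,v\le1+1/\kappa$, which corresponds to $0\le\Delta\le\tanh\mu\zeta$, is invariant under (\ref{dyn}). In this box each reaction term is nondecreasing in the other unknown, so the comparison principle for cooperative systems applies~\cite{pao}. It states that ordered data stay ordered. It also implies that a solution issued from a stationary subsolution increases to a steady state, and that one issued from a supersolution decreases to a steady state.

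The pairs $(u_m,V(u_m))$ provide both kinds. If $h(m)>X$, then $u_m'+bu_m^2>0$ at the base, and the pair is a strictly positive supersolution. If $h(m)<X$, the inequality is reversed and the pair is a subsolution. Should $u_m$ reach zero above the base, it is continued by zero, and the convex kink preserves this property. The upper corner of the box is a supersolution, which decreases to the largest steady state. Four conclusions follow.

(i) If $H<\Hs$, rest is the only steady state, and every solution in the box tends to it.

(ii) If $H<\Ht$, then $h>X$ on some interval $[0,m_0]$. The supersolution $u_{m_0}$ decreases to a steady state whose surface value is at most $m_0$, and this can only be rest. All small disturbances die out.

(iii) If $H>\Ht$, there are arbitrarily small subsolutions, each of which increases to a flow. Any solution with $u\not\equiv0$ becomes strictly positive, by the strong maximum principle, and then lies above one of them. The layer starts, however small the disturbance.

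(iv) Let $m_+$ be the largest root of $h=X$, and suppose $h'(m_+)\neq0$. Then $h<X$ just below $m_+$. The corresponding subsolutions increase to the flow $u_{m_+}$, and lie strictly below it. The upper corner decreases to the same flow, which therefore attracts a neighborhood of itself. A root with $h'<0$ is unstable, because the subsolutions with slightly larger $m$ move away from it.

By (\ref{small}), $h$ initially decreases whenever
\begin{equation}
b^2>\tfrac32(1+\kappa).
\label{crit}
\end{equation}
In that case $\Hs<\Ht$, and rest and flow are both stable between the two heights, apart from critical values of $h$. The minimum of $h$ is reached at some $m_*>0$, so the flow stops with a jump. {\it The layer is hysteretic although its friction law is monotonic.} A slower flow has a longer range $\ell$, loses a larger share of its stirring to the base, and slows further.

Close to the repose angle the flows can be counted exactly. As $\theta\downarrow\Phi$, $\kappa$ tends to zero and $b$ to a constant $b_0$. Set $\kappa=0$, $c=2\psi^2-1$ and $e=[3G(m)]^{1/3}$, which increases with $m$. Then $D=1+cu$, and (\ref{first}) reads $e=u(1+3cu/4)^{1/3}$. At fixed $\psi$,
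\[
\frac{\dd e}{\dd u}=\frac{1+cu}{(1+3cu/4)^{2/3}},\qquad
\frac{\dd^2e}{\dd u^2}=\frac{c\,(2+cu)}{4(1+3cu/4)^{5/3}} .
\]
Because $cu>-1$, the first derivative is positive and the second has the sign of $c$. So $D$ is a positive concave function of $e$, and $1/D$ is strictly convex unless $c=0$. By (\ref{h}), $h$ is strictly convex in $e$.

Together with (\ref{small}), this settles the limiting problem. If $b_0^2\le3/2$, $h$ is increasing. There is one flow for each $X>b_0$, and it vanishes continuously as $X\downarrow b_0$. If $b_0^2>3/2$, $h$ has a single interior minimum. There are exactly two flows for $h_*<X<b_0$, and exactly one for $X\ge b_0$. The value $b_0^2=3/2$ is a tricritical point. On either side of it, $\Ht/\Hs$ tends to the constant $b_0/h_*$.

I come to the flow rule. The mean velocity is $U=(2/H)\int_0^H(H-y)\ed\,\dd y$, with $\ed=FB\kappa v$. For $\Fr=U/\sqrt{gH\cos\theta}$ this gives
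\begin{equation}
\Fr=A\,X^{-3/2}\int_0^Xx^{3/2}v\,\dd x,\qquad A=\frac{2aB}{d\sqrt R}.
\label{froude}
\end{equation}
The factor $\kappa$ in the shear rate has canceled the factor $1/\kappa$ in $L$, so $A$ has a positive finite limit at $\Phi$. The choice of $F$ matters only here: $F=\sqrt T\propto\sqrt{\sigma p}$ would leave an extra $\sqrt\kappa$.

Put $\beta=\frac25Ah_*$ and $\eta=H/\Hs$. Concavity of $u$ gives $m(1-x/X)\le u\le v\le(1+\kappa)m$, whence
\begin{equation}
\tfrac27\,m\eta\le\Fr/\beta\le(1+\kappa)\,m\eta .
\label{frb}
\end{equation}
Under (\ref{crit}), the Froude number at arrest is thus at least $\frac27\beta m_*>0$.

Now let $\theta\downarrow\Phi$ at fixed $\eta\ge1$. The function $h$ converges uniformly on compact subsets of $[0,1)$, and diverges uniformly at $m=1$. Hence $h_*$ converges. The limit of $h$ has a unique minimum and increases strictly to the right of it, so the largest root of $h=\eta h_*$ converges as well. Therefore, for the fastest flow,
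\begin{equation}
\frac{\Fr}{\beta}\to{\cal F}(\eta)=\frac5{2h_*}(\eta h_*)^{-3/2}\int_0^{\eta h_*}x^{3/2}u\,\dd x ,
\label{master}
\end{equation}
where $u$ and $h_*$ are those of the problem with $\kappa=0$ and $b=b_0$. {\it For a given material and base, the Froude numbers collapse near $\Phi$ onto one curve in $H/\Hs$.} By (\ref{frb}), ${\cal F}(1)>0$ if and only if $b_0^2>3/2$. Both a finite and a vanishing value at arrest have been reported~\cite{pouliquen,weinhart}; in this theory the base decides between them.

Thick layers can be treated at any angle. As $X\to\infty$, $m\to1$. The basal value of $u$ then tends to the root $u_b$ of $2[G(1)-G(u_b)]=b^2u_b^4$. At bounded distance from the base, the profile converges to the solution that rises from $u_b$ to $1$. Since $1-v=f(u)$, (\ref{froude}) can be written
\[
\Fr/A=\tfrac25X-\int_0^X(x/X)^{3/2}f(u)\,\dd x .
\]
The part of this integral with $x<X-Y$ is at most $\psi(X-Y)$, because $\psi'\ge f$. Its limit as $X\to\infty$ is arbitrarily small when $Y$ is large. In the remaining part, $x/X\to1$. So the Bagnold profile $v=1$ holds outside a basal layer, and
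\begin{equation}
\begin{split}
\Fr&=\beta\,\frac H{\Hs}-\Gamma+o(1),\qquad \frac\Gamma\beta=\frac{5J}{2h_*},\\
J&=\int_{u_b}^1\frac{f(u)\,\dd u}{\sqrt{2[G(1)-G(u)]}} .
\end{split}
\label{rule}
\end{equation}
This is (\ref{obs2}). The offset $\Gamma$ measures the shear that is missing near the base.

At $\Phi$ the ratio $\Gamma/\beta$ depends only on $b_0$. There $2[G(1)-G(u)]=(1-u)^2(1+2u+3u^2)/6$, and
\[
J=\sqrt2\left[{\rm arsinh}\,(2\sqrt2)-{\rm arsinh}\,\frac{1+3u_b}{\sqrt2}\right].
\]
At the tricritical point, $h_*=\sqrt{3/2}$ and $6u_b^4+4u_b^3=1$. This gives $u_b=0.520$, $J=0.576$ and $\Gamma/\beta=1.18$.

For a perfectly absorbing base, $b_0\to\infty$, one has $u_b\to0$ and $J\to1.562$, while $h(m)$ increases to
\[
\sqrt{\frac3{2m}}\int_0^1\frac{\dd t}{\sqrt{1-t^3}}\left[1-\tfrac34m\,n(t)\right]^{-1/2},
\]
with $n=(1-t^4)/(1-t^3)\in[1,\frac43]$. In terms of Euler's function ${\rm B}$, the weight $(1-t^3)^{-1/2}$ has mass $\frac13{\rm B}(\frac13,\frac12)=1.4022$. The mean of $n$ under this weight is $\frac13+\frac43{\rm B}(\frac23,\frac12)/{\rm B}(\frac13,\frac12)=1.1534$. The integrand is convex in $n$. Jensen's inequality gives $h_*>3.19$, and the chord bound at $m=0.57$ gives $h_*<3.22$. Hence $1.21<\Gamma/\beta<1.23$.

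The two ends of the hysteretic range thus give nearly the same number, with no adjustable parameter. For sand, Forterre and Pouliquen~\cite{forterre} measured $\beta=0.65$ and $\Gamma=0.77$, a ratio of $1.18$. The agreement should not be pressed, since their line is a fit over finite ranges of thickness and angle. For glass beads they found $\Gamma=0$, which the present equations do not produce.

The theory has other limits. Its two postulates are not derived from the motion of grains, and its stability statements neglect the inertia of the mean flow. The two heights share one asymptote, so any hysteresis of infinitely thick layers still calls for velocity weakening. The relaxation length of (\ref{ode}) near $u=1$ grows as $1/\delta$, whereas shear-cell simulations have been described with an exponent close to $1/2$~\cite{koval,bouzid}. Below $\Phi$, Eq.~(\ref{transport}) gives algebraic rather than exponential creep tails, and I make no claim for that regime.

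Within these limits, two things have been shown. A coupling whose range is the distance that stirring diffuses before it is forgotten reconciles a linear friction law with the $1/\delta$ divergence of the stopping height and with the flow rule. The same coupling, acting against a rough base, gives a starting height and a discontinuous arrest. Near $\Phi$, the single number $b_0$ fixes three measurable ratios: $\Ht/\Hs$, ${\cal F}(1)$ and $\Gamma/\beta$. Varying the base under a given material would test the relations among them.

\end{document}
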